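\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{Long automorphism towers from a Kurepa tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Just, Shelah and Thomas proved that if $\kappa$ is uncountable, then one can force $2^{\kappa}$ to be large and obtain a centreless group of cardinality $\kappa$ whose automorphism tower has any prescribed height below $(2^{\kappa})^{+}$. We give a short, self-contained proof. It uses a single variant of the usual forcing for adding a Kurepa tree, and it treats regular and singular cardinals alike.
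\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Conjugation embeds a centreless group $T$ in $\Aut T$, which is again centreless. Iterating this step, and taking unions at limit ordinals, produces the \emph{automorphism tower}
\[
T = T_{0} \trianglelefteq T_{1} \trianglelefteq \dots \trianglelefteq T_{\beta} \trianglelefteq T_{\beta+1} = \Aut T_{\beta} \trianglelefteq \dots
\]
Its \emph{height} $\tau(T)$ is the least $\beta$ with $T_{\beta+1} = T_{\beta}$. Wielandt \cite{w} proved that finite groups have towers of finite height, and Thomas \cite{t1,t2} proved that $\tau(T) < (2^{\kappa})^{+}$ when $T$ has infinite cardinality $\kappa$. In the other direction, Halevi and Kaplan \cite{hk} have recently shown in $ZFC$ that the height $\kappa^{+}$ occurs for every infinite $\kappa$, and Shelah \cite{sh} has obtained heights of at least $2^{\kappa}$ when $\kappa$ is a singular strong limit cardinal of uncountable cofinality. Our subject is the following theorem, which shows that Thomas's bound admits no explicit improvement in $ZFC$ at any uncountable cardinal.

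\begin{Thm}[Just, Shelah and Thomas \cite{jst}] \label{T:main}
Assume $GCH$ in the ground model $V$. Suppose that $\kappa$ and $\lambda$ are uncountable cardinals with $\cf(\lambda) > \kappa$, and that $\alpha < \lambda^{+}$. Then there is a forcing $\PP$, preserving all cofinalities and cardinals, such that in $V^{\PP}$
\begin{enumerate}
\item[(a)] $2^{\kappa} = \lambda$; and
\item[(b)] some centreless group $T$ of cardinality $\kappa$ satisfies $\tau(T) = \alpha$.
\end{enumerate}
\end{Thm}

The proof in \cite{jst} forces twice. The first forcing places a long tower of normalisers inside a subgroup of $\Sym(\kappa)$. The second uses a compatibility condition on groups and the omission of types to turn this subgroup into the automorphism group of a structure. That structure is then coded in a graph, the graph in a field $K$ by the theorem of Fried and Koll\'ar \cite{fk}, and the field in $PGL(2,K)$. Singular $\kappa$ require a further argument, which rests on the strict simplicity of the infinite alternating groups.

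We will see that one extra clause in the first forcing makes the second unnecessary. We will also replace the three codings by an elementary construction, which works for all $\kappa$ at once. Two definitions are needed to describe the argument.

\begin{Def} \label{D:normaliser}
For groups $H \leqslant G$, put $N_{0}(H,G) = H$, let $N_{\beta+1}(H,G)$ be the normaliser of $N_{\beta}(H,G)$ in $G$, and take unions at limit ordinals. This chain is the \emph{normaliser tower} of $H$ in $G$. Its \emph{height} $\nu(H,G)$ is the least $\beta$ with $N_{\beta+1}(H,G) = N_{\beta}(H,G)$.
\end{Def}

Taking preimages under a surjective homomorphism $\pi : G \to W$ commutes with normalisers and with unions. Hence
\begin{equation} \label{E:pullback}
\nu(\pi^{-1}[U],G) = \nu(U,W) \qquad \text{for all } U \leqslant W.
\end{equation}

\begin{Def} \label{D:thin}
Let $S = \Sym(\omega)$, and for $\delta \leq \omega_{1}$ let $S^{\delta}$ be the group of all functions from $\delta$ to $S$. If $G \leqslant S^{\omega_{1}}$, write $G \res \delta = \{ g \res \delta \mid g \in G \}$. We call $G$
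\begin{enumerate}
\item[(a)] \emph{thin} if $G \res \delta$ is countable for all $\delta < \omega_{1}$; and
\item[(b)] \emph{closed} if $G$ contains every $g \in S^{\omega_{1}}$ such that $g \res \delta \in G \res \delta$ for all $\delta < \omega_{1}$.
\end{enumerate}
\end{Def}

Thus a thin closed group is the set of all cofinal branches of a tree with countable levels $G \res \delta$. The next three results will be proved in Sections \ref{S:normaliser}, \ref{S:forcing} and \ref{S:affine} respectively.

\begin{Lem} \label{L:long}
If $\lambda$ is an infinite cardinal and $\alpha < \lambda^{+}$, then there are groups $U \leqslant W$ with $|U| = 2$, $|W| = \lambda$ and $\nu(U,W) = \alpha$.
\end{Lem}

\begin{Thm} \label{T:forcing}
Assume $CH$, and let $W$ be an infinite group. There is a countably closed forcing $\PP$ with the $\aleph_{2}$-c.c.\ and $|\PP| \leq |W|^{\aleph_{0}}$ which adjoins a thin closed group $G$ and a surjective homomorphism $\pi : G \to W$ with $|\ker \pi| \leq \aleph_{1}$.
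\end{Thm}

\begin{Thm} \label{T:reduction}
Let $G$ be a thin closed group, let $\kappa \geq 2^{\aleph_{0}}$, and let $H \leqslant G$ have cardinality at most $\kappa$. Then $\tau(T) = \nu(H,G)$ for some centreless group $T$ of cardinality $\kappa$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{T:main}]
By $GCH$, we have $\lambda^{\kappa} = \lambda$. Take $U \leqslant W$ from Lemma \ref{L:long}, and apply Theorem \ref{T:forcing} to $W$. Being countably closed and $\aleph_{2}$-c.c., $\PP$ preserves cofinalities, cardinals and $CH$. Since $|\PP| \leq \lambda$, there are at most $(\lambda^{\aleph_{1}})^{\kappa} = \lambda$ nice names for subsets of $\kappa$. So in $V^{\PP}$,
\[
\lambda = |W| \leq |G| \leq 2^{\aleph_{1}} \leq 2^{\kappa} \leq \lambda .
\]
The normaliser tower of $U$ in $W$ is unchanged in $V^{\PP}$, because each step of its definition quantifies only over $W$. Hence $H = \pi^{-1}[U]$ satisfies $\nu(H,G) = \alpha$, by \eqref{E:pullback}. As $|H| \leq \aleph_{1} = 2^{\aleph_{0}} \leq \kappa$, Theorem \ref{T:reduction} supplies $T$.
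\end{proof}

\begin{Remark}
The argument uses only $CH$ and $\lambda^{\kappa} = \lambda$, and $\PP$ does not depend on $\kappa$. It bypasses, and does not reprove, the separate theorem of \cite{jst} on forcing a given subgroup of $\Sym(\kappa)$ to be the automorphism group of a graph.
\end{Remark}

Several of the ingredients have earlier sources. The passage from normaliser towers to automorphism towers is due to Thomas \cite{t1}, and the example in Section \ref{S:normaliser} is a permutation form of the iterated wreath product in \cite{jst}. The idea of embedding $W$ generically modulo bounded supports also comes from \cite{jst}. We combine it with Stewart's forcing for a Kurepa tree (see \cite{j}), and Lemma \ref{L:closed} adapts the standard argument that this forcing adds only the intended branches. Inverse limits with a small normal subgroup were used to build long towers by Shelah \cite{sh}, and Lemma \ref{L:graph} is a version of the representation of inverse limits in \cite[Section 2]{ls}. Finally, Theorem \ref{T:reduction} could be deduced from that representation and the known reduction through fields; see \cite[Chapter 4]{tb}, or \cite{ks} for a simplified construction of the fields. Like \cite{fk,ks}, we regard the vertices of a graph as indeterminates. But we invert linear polynomials instead of adjoining roots, and we use an affine group instead of $PGL(2,K)$. As a result, nothing beyond basic algebra and basic forcing has to be quoted.

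Our forcing conventions are those of Kunen \cite{k}, so stronger conditions are smaller. Permutations act on the left, and $R^{\times}$ denotes the group of units of a ring $R$.

\section{Normaliser towers of prescribed height} \label{S:normaliser}

In this section, we prove Lemma \ref{L:long}. Let $Z$ be a vector space of dimension $\lambda$ over $\mathbb{F}_{3}$. For $\alpha = 0$, take the self-normalising subgroup $U = \{\pm 1\}$ of $W = Z \rtimes U$. So suppose that $\alpha \geq 1$.

For $\beta \leq \alpha$, let $X_{\beta}$ be the set of finite subsets of $\beta$. For $\gamma < \alpha$, define an involution $s_{\gamma}$ of $X_{\alpha}$ by
\[
s_{\gamma}(x) =
\begin{cases}
x \mathbin{\triangle} \{\gamma\} & \text{if } x \in X_{\gamma+1}, \\
x & \text{otherwise,}
\end{cases}
\]
and let $L = \langle s_{\gamma} \mid \gamma < \alpha \rangle$. Write $x \sim_{\beta} y$ if $x \smallsetminus \beta = y \smallsetminus \beta$. The set $s_{\gamma}(x) \smallsetminus \beta$ equals $x \smallsetminus \beta$ if $\gamma < \beta$, and equals $s_{\gamma}(x \smallsetminus \beta)$ if $\gamma \geq \beta$. Hence $L$ preserves each equivalence relation $\sim_{\beta}$. Since $X_{\beta}$ is the $\sim_{\beta}$-class of $\emptyset$, its setwise stabiliser in $L$ is
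\[
L_{\beta} = \{ w \in L \mid w(\emptyset) \in X_{\beta} \}.
\]
These subgroups form a continuous chain with $L_{\alpha} = L$, and $s_{\beta} \in L_{\beta+1} \smallsetminus L_{\beta}$.

\begin{Claim} \label{C:step}
If $\beta < \alpha$, then $N_{L}(L_{\beta}) = L_{\beta+1}$.
\end{Claim}

\begin{proof}
The set $X_{\beta+1}$ consists of two $\sim_{\beta}$-classes, and $L_{\beta}$ is the kernel of the action of $L_{\beta+1}$ on these classes. So $L_{\beta} \trianglelefteq L_{\beta+1}$. If $w \in L \smallsetminus L_{\beta+1}$, then $s_{\beta}$ fixes $w(\emptyset)$, and so $w^{-1} s_{\beta} w \in L_{\beta}$. As $s_{\beta} \notin L_{\beta}$, such a $w$ does not normalise $L_{\beta}$.
\end{proof}

Since $s_{0}$ is the transposition with support $X_{1}$, we also have $N_{L}(\langle s_{0} \rangle) = L_{1}$. Now let $W = L \times Z$ and $U = \langle s_{0} \rangle \times 1$. Then $|W| = \lambda$, and by induction $N_{\beta}(U,W) = L_{\beta} \times Z$ for $1 \leq \beta \leq \alpha$. The tower therefore increases strictly until it reaches $W$ at stage $\alpha$. This proves Lemma \ref{L:long}.

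\section{Closed groups with a prescribed quotient} \label{S:forcing}

In this section, we prove Theorem \ref{T:forcing}. Assume $CH$, and fix an infinite group $W$.

\begin{Def} \label{D:poset}
A condition in $\PP$ is a function $p : A_{p} \to S^{\delta_{p}}$ with $p(1) = 1$, where $A_{p}$ is a countable subgroup of $W$ and $\delta_{p} < \omega_{1}$. (It need not be a homomorphism.) We put $q \leq p$ if $A_{p} \leqslant A_{q}$, $\delta_{p} \leq \delta_{q}$, and
\begin{enumerate}
\item[(1)] $q(a) \res \delta_{p} = p(a)$ for all $a \in A_{p}$;
\item[(2)] $q(a) \res \delta_{p} \in \ran p$ for all $a \in A_{q}$;
\item[(3)] whenever $\delta_{p} \leq \xi < \delta_{q}$, the map $a \mapsto q(a)(\xi)$ restricts to a group embedding of $A_{p}$ in $S$.
\end{enumerate}
\end{Def}

This relation is transitive, and $|\PP| \leq (|W| \cdot \aleph_{1})^{\aleph_{0}} = |W|^{\aleph_{0}}$. Clause (2) is the addition to the first forcing of \cite{jst}. It freezes the level $\delta_{p}$ of the generic tree.

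\begin{Lem} \label{L:poset}
\begin{enumerate}
\item[(a)] Every sequence $p_{0} \geq p_{1} \geq \dots$ has a lower bound $q$ with $A_{q} = \bigcup_{n} A_{p_{n}}$.
\item[(b)] If $w \in W$ and $\delta < \omega_{1}$, then the conditions $q$ with $w \in A_{q}$ and $\delta_{q} \geq \delta$ are dense.
\item[(c)] $\PP$ has the $\aleph_{2}$-c.c.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $q(a) = \bigcup \{ p_{n}(a) \mid a \in A_{p_{n}} \}$. Each instance of (1)--(3) for $q \leq p_{n}$ follows from the same instance for $p_{m} \leq p_{n}$, with $m$ sufficiently large.

(b) Given $p$, choose an embedding $j : A_{p} \to S$. Let $A_{q} = \langle A_{p}, w \rangle$ and $\delta_{q} = \max\{\delta_{p},\delta\}$. For $a \in A_{p}$, let $q(a)$ be $p(a)$ followed by the constant value $j(a)$. For all other $a \in A_{q}$, let $q(a) = 1$. Then $q \leq p$.

(c) Suppose that $\aleph_{2}$ conditions are given. By $CH$ and the $\Delta$-System Lemma, we may assume that their domains form a $\Delta$-system with root $A$. By $CH$ again, there are only $\aleph_{1}$ possibilities for the triple $(\delta_{p}, \ran p, p \res A)$, so two of the conditions, $p$ and $p'$, have the same triple. Extend $p \cup p'$ to $\langle A_{p}, A_{p'} \rangle$ by sending the remaining elements to $1$. The result lies below both $p$ and $p'$, since (2) holds by the equality of the ranges and (3) is vacuous.
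\end{proof}

Let $F \subseteq \PP$ be generic. As $\PP$ is countably closed, $S$ and $\omega_{1}$ are unchanged in $V[F]$, and $CH$ still holds. Using Lemma \ref{L:poset}(b), define $e : W \to S^{\omega_{1}}$ by
\[
e(w) = \bigcup \{ p(w) \mid p \in F,\ w \in A_{p} \}.
\]
Let $G = \langle e[W] \rangle$, and for $p \in \PP$ let $G_{p} = \langle e[A_{p}] \rangle$. Restriction is a homomorphism, so clauses (1) and (2) give
\begin{equation} \label{E:frozen}
G \res \delta_{p} = \langle \ran p \rangle = G_{p} \res \delta_{p} \qquad \text{for all } p \in F.
\end{equation}
The ordinals $\delta_{p}$ with $p \in F$ are unbounded in $\omega_{1}$. Hence $G$ is thin.

\begin{Lem} \label{L:quotient}
There is a surjective homomorphism $\pi : G \to W$ with $|\ker \pi| \leq \aleph_{1}$.
\end{Lem}

\begin{proof}
Let $B \trianglelefteq S^{\omega_{1}}$ consist of the functions which are eventually equal to $1$. By $CH$, $|B| = \aleph_{1}$. Given $v, w \in W$, choose $p \in F$ with $v, w \in A_{p}$. For every $\xi \geq \delta_{p}$, clause (3) shows that $e(vw)(\xi) = e(v)(\xi)\, e(w)(\xi)$, and that $e(w)(\xi) \neq 1$ if $w \neq 1$. Thus $w \mapsto e(w)B$ is an embedding of $W$. Its image is $GB/B \simeq G/(G \cap B)$.
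\end{proof}

The next lemma finishes the proof of Theorem \ref{T:forcing}.

\begin{Lem} \label{L:closed}
$G$ is closed.
\end{Lem}

\begin{proof}
Suppose that $p_{0} \Vdash \dot{g} \in S^{\omega_{1}} \smallsetminus \dot{G}$. It suffices to find $q \leq p_{0}$ which forces $\dot{g} \res \delta_{q} \notin \dot{G} \res \delta_{q}$.

Any $p_{n} \leq p_{0}$ forces that $\dot{G}_{p_{n}}$ is a countable set not containing $\dot{g}$, and hence that $\dot{g} \res \delta \notin \dot{G}_{p_{n}} \res \delta$ for all sufficiently large $\delta < \omega_{1}$. By deciding such a $\delta$ and applying Lemma \ref{L:poset}(b), we obtain $p_{n+1} \leq p_{n}$ with
\[
p_{n+1} \Vdash \dot{g} \res \delta_{p_{n+1}} \notin \dot{G}_{p_{n}} \res \delta_{p_{n+1}}.
\]
Let $q$ be the lower bound of the resulting sequence given by Lemma \ref{L:poset}(a). Then $q$ forces that $\dot{G}_{q} = \bigcup_{n} \dot{G}_{p_{n}}$, and therefore that $\dot{g} \res \delta_{q} \notin \dot{G}_{q} \res \delta_{q}$. By \eqref{E:frozen}, $q$ is as required.
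\end{proof}

\section{Realising normaliser towers as automorphism towers} \label{S:affine}

In this section, we prove Theorem \ref{T:reduction} in $ZFC$. Fix a thin closed group $G$ and a cardinal $\kappa \geq 2^{\aleph_{0}}$. By a \emph{coloured graph} $(X,c)$ we mean a set $X$ with a partial function $c$ from ordered pairs of distinct elements of $X$ to the positive reals. The pairs in the domain of $c$ are its \emph{edges}.

\begin{Lem} \label{L:graph}
There is a coloured graph $(X,c)$ with $|X| = \kappa$ and $\Aut(X,c) \simeq G$.
\end{Lem}

\begin{proof}
Let $X$ be the disjoint union of $\kappa$ and the levels $G \res \delta$ for $\delta < \omega_{1}$. Assign distinct reals $[t] > 1$ to the $\aleph_{1}$ elements $t$ of these levels. Put $c(\xi,\zeta) = 1$ for $\xi < \zeta < \kappa$, and put
\[
c(s,t) = [(s \res \delta)^{-1} t] \qquad \text{for } s \in G \res \eta,\ t \in G \res \delta,\ \delta < \eta < \omega_{1}.
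\]
Let $g \in G$ fix $\kappa$ pointwise and act on $G \res \delta$ as left multiplication by $g \res \delta$. This embeds $G$ in $\Aut(X,c)$.

Conversely, let $\sigma \in \Aut(X,c)$. It preserves $\kappa$ and its well-ordering, so it fixes $\kappa$ pointwise. It also preserves each level, since the colour of an edge $(s,t)$ determines the level of $t$. Let $1_{\eta}$ be the identity of $G \res \eta$, and let $g_{\eta} = \sigma(1_{\eta})$. If $t \in G \res \delta$ and $\delta < \eta$, then $c(g_{\eta},\sigma(t)) = c(1_{\eta},t) = [t]$, and so $\sigma(t) = (g_{\eta} \res \delta) t$. Taking $t = 1_{\delta}$ gives $g_{\delta} = g_{\eta} \res \delta$. Since $G$ is closed, $g = \bigcup_{\eta} g_{\eta}$ lies in $G$, and it induces $\sigma$.
\end{proof}

Fix an infinite set $D \subseteq \RR$ which is algebraically independent over $\QQ$. Regard the elements of $X$ as indeterminates, and let $R$ be the domain obtained from $\RR[X]$ by inverting the members of
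\[
\Sigma = \{ x - d \mid x \in X,\ d \in D \} \cup \{ x - y - c(x,y) \mid (x,y) \text{ is an edge} \}.
\]
Then $|R| = \kappa$. The members of $\Sigma$ are pairwise non-associate primes of $\RR[X]$. So, by unique factorisation, $R^{\times}$ is the direct product of $\RR^{\times}$ and the free abelian group on $\Sigma$. Since $x = (x-d)+d$, every element of $R$ is a sum of units.

\begin{Lem} \label{L:ring}
Every automorphism of $R$ fixes $\RR$ pointwise and permutes $X$. Restriction to $X$ is an isomorphism from $\Aut R$ onto $\Aut(X,c)$.
\end{Lem}

\begin{proof}
Let $\sigma \in \Aut R$. The positive reals are exactly the units which have an $n$th root for every $n \geq 1$. Hence $\sigma$ induces an automorphism of the ordered field $\RR$, which must be the identity.

Fix $x \in X$, and write $\sigma(x) = P/Q$ with $P, Q \in \RR[X]$ coprime. Then $Q \in R^{\times}$, and so $P - dQ = Q\,\sigma(x-d) \in R^{\times}$ for each $d \in D$. Thus each $P - dQ$ is a real multiple of a product of members of $\Sigma$. These polynomials are pairwise coprime, and at most one of them is constant, because $\sigma(x) \notin \RR$.

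Let $k$ be the field generated by the coefficients of $P$ and $Q$, and let $D'$ be a maximal subset of $D$ which is algebraically independent over $k$. The set $D \smallsetminus D'$ is finite, since it is algebraically independent over $\QQ(D')$ and algebraic over the finitely generated extension $k(D')$. Consequently, all but finitely many of the members of $\Sigma$ which involve only the variables of $P$ and $Q$ have the form $y - d'$ with $d' \in D'$. Each of the exceptions divides $P - dQ$ for at most one $d$. So there are $d, d' \in D'$ and $y \in X$ such that $y - d'$ divides $P - dQ$; that is,
\[
P|_{y=d'} = d \cdot Q|_{y=d'} .
\]
The coefficients of $P|_{y=d'}$ and $Q|_{y=d'}$ lie in $k(d')$. If $d \neq d'$, then $d \notin k(d')$, so both polynomials vanish, and $y - d'$ divides both $P$ and $Q$. This is impossible. Hence $d = d'$, and $P - yQ \in k[X]$ vanishes at $y = d$. As $d$ is transcendental over $k$, it follows that $P = yQ$. Thus $\sigma(x) = y \in X$.

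The same applies to $\sigma^{-1}$, so $\sigma$ permutes $X$, and it is determined by this permutation. For $x \neq y$ and $r > 0$, we have $c(x,y) = r$ if and only if $x - y - r \in R^{\times}$. Hence $\sigma \res X \in \Aut(X,c)$. Conversely, an automorphism of $(X,c)$ permutes $\Sigma$, and so extends to $R$.
\end{proof}

For $a, b \in R$, define maps on $R$ by $t_{b}(u) = u + b$ and $m_{a}(u) = au$. Let
\[
E = \{ t_{b} \mid b \in R \}, \qquad M = \{ m_{a} \mid a \in R^{\times} \}, \qquad
\Gamma = E \rtimes (M \rtimes \Aut R) \leqslant \Sym(R).
\]
If $\gamma = t_{b} m_{a} \sigma \in \Gamma$, write $\bar{\gamma} = m_{a}\sigma$. Then
\begin{equation} \label{E:conj}
\gamma t_{v} \gamma^{-1} = t_{\bar{\gamma}(v)} \qquad \text{for all } v \in R.
\end{equation}

\begin{Lem} \label{L:affine}
If $EM \leqslant T \leqslant \Gamma$, then $T$ is centreless, and conjugation gives an isomorphism from $N_{\Gamma}(T)$ onto $\Aut T$.
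\end{Lem}

\begin{proof}
Let $z = m_{-1}$. An element $\gamma \in \Gamma$ commutes with $z$ exactly when $\gamma = \bar{\gamma}$, and it centralises $E$ exactly when $\bar{\gamma} = 1$. Hence $C_{\Gamma}(T) = 1$, and only surjectivity remains to be proved. Put $C = C_{T}(z)$, so that $T = EC$.

\begin{Claim} \label{C:abelian}
$E$ is the largest abelian normal subgroup of $T$, and $M$ is the largest abelian normal subgroup of $C$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{C:abelian}]
Let $Y \trianglelefteq T$ be abelian, and let $\gamma \in Y$ with $\bar{\gamma} = m_{a}\sigma$. Suppose that $w = \bar{\gamma}(v) - v \neq 0$ for some $v \in R$. Then $Y$ contains $\gamma t_{v} \gamma^{-1} t_{v}^{-1} = t_{w}$, and hence contains $m_{u} t_{w} m_{u}^{-1} = t_{uw}$ for each $u \in R^{\times}$. These elements commute with $\gamma$, so $\bar{\gamma}(w) = w$ and
\[
uw = \bar{\gamma}(uw) = \sigma(u)\bar{\gamma}(w) = \sigma(u)w .
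\]
Thus $\sigma$ fixes every unit, and $\sigma = 1$. Now $aw = w$ gives $a = 1$, which contradicts $w \neq 0$. Therefore $\bar{\gamma} = 1$ and $\gamma \in E$.

Next let $Y \trianglelefteq C$ be abelian, and let $\gamma = m_{a}\sigma \in Y$. For $u \in R^{\times}$, the element $\gamma m_{u} \gamma^{-1} m_{u}^{-1} = m_{\sigma(u)/u}$ lies in $Y$ and so commutes with $\gamma$. Hence $\sigma$ fixes $\sigma(u)/u$. Taking $u = x - d$ with $x \in X$ and $d \in D$, we obtain
\[
(\sigma^{2}(x) - d)(x - d) = (\sigma(x) - d)^{2}.
\]
Since $\sigma$ permutes $X$, unique factorisation gives $\sigma(x) = x$. Thus $\sigma = 1$ and $\gamma \in M$.
\end{proof}

Let $\varphi \in \Aut T$. By the claim, there is an additive bijection $f$ of $R$ such that $\varphi(t_{v}) = t_{f(v)} = f t_{v} f^{-1}$ for all $v$. Applying $\varphi$ to \eqref{E:conj} gives
\[
\overline{\varphi(\gamma)} = f \bar{\gamma} f^{-1} \qquad \text{for all } \gamma \in T.
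\]
In particular, $\varphi(z) = t_{b} z = t_{b/2}\, z\, t_{b/2}^{-1}$ for some $b$. After composing $\varphi$ with conjugation by $t_{-b/2}$, which does not change $f$, we may assume that $\varphi(z) = z$. Then $\varphi[C] = C$, and so $\varphi(\gamma) = f \gamma f^{-1}$ for all $\gamma \in C$. Hence $\varphi$ is conjugation by $f$ on the whole of $T = EC$.

It remains to see that $f \in \Gamma$. By the claim, $f M f^{-1} = M$. Since every element of $R$ is a sum of units, conjugation by $f$ maps the ring $\{ m_{r} \mid r \in R \}$ onto itself. So there is $\rho \in \Aut R$ with $f m_{r} = m_{\rho(r)} f$ for all $r \in R$. Evaluating at $1$ gives $f(r) = f(1)\rho(r)$. Finally, $f(1)$ is a unit because $f$ is surjective. Thus $f = m_{f(1)}\rho \in \Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reduction}]
By Lemmas \ref{L:graph} and \ref{L:ring}, there is a surjective homomorphism $\theta : \Gamma \to G$ whose kernel $EM$ has cardinality $\kappa$. Let $T = \theta^{-1}[H]$. Then $|T| = \kappa$, and Lemma \ref{L:affine} applies to every $N_{\beta}(T,\Gamma)$. In each case, the isomorphism which it provides extends the natural embedding of that group in its automorphism group. So $T$ is centreless, and by induction its automorphism tower is isomorphic, as a chain of groups, to its normaliser tower in $\Gamma$. By \eqref{E:pullback},
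\[
\tau(T) = \nu(T,\Gamma) = \nu(H,G). \qedhere
\]
\end{proof}

\end{document}
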